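\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{M}{Main Theorem}
\newtheorem*{Collar}{Collar Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{{\mathbb P}^{1}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[The characterization of sub-hyperbolic rational maps]
{A short proof of the characterization of sub-hyperbolic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Cui, Jiang, and Sullivan, proved in full by Cui--Tan and
by Zhang--Jiang, says that a sub-hyperbolic semi-rational branched
covering is realized by a rational map exactly when it has no
Thurston obstruction, and that the realization is unique. We give a
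short proof which uses neither Teichm\"uller spaces, nor quadratic
differentials, nor Thurston's theorem. One interpolation lemma for
quasiconformal maps serves for existence, uniqueness, and the
necessity of the condition.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $f:\PP\to\PP$ is an orientation-preserving
branched covering of the Riemann sphere, of degree $d\ge2$. We write
$\Omega_f$ for its set of critical points,
$$
P_f=\overline{\bigcup_{n\ge1}f^n(\Omega_f)}
$$
for its post-critical set, and $P_f'$ for the set of accumulation
points of $P_f$. When $P_f$ is finite and the orbifold of $f$ is
hyperbolic, Thurston's theorem \cite{DH} tells in terms of curve
systems whether $f$ is equivalent to a rational map.

Cui, Jiang, and Sullivan \cite{CJS} announced an extension to maps
whose infinite critical orbits converge to attracting cycles. We know
of two complete proofs. Cui and Tan \cite{CT} decompose the dynamics,
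apply Thurston's theorem to the periodic pieces, and reassemble them.
Zhang and Jiang \cite{ZJ} found a shorter route. They iterate the
pull-back operator on an infinite-dimensional Teichm\"uller space and
estimate its derivative by means of quadratic differentials. Both
papers quote McMullen \cite[Appendix B]{Mc} for the necessity of the
condition. Our aim is a simpler proof of the whole statement. We
first recall the definitions, in the terminology of \cite{ZJ}.

Since $f$ is finite-to-one and $f(P_f)$ is all of $P_f$ but finitely
many points, we have $f(P_f')=P_f'$. So $P_f'$ is a union of cycles
whenever it is finite.

\begin{definition}
The map $f$ is \emph{sub-hyperbolic semi-rational} if $P_f$ is
infinite, $P_f'$ is finite, $f$ is holomorphic near $P_f'$, and each
cycle in $P_f'$ is attracting or super-attracting.
\end{definition}

A simple closed curve in $\PP\setminus P_f$ is \emph{non-peripheral}
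if it has at least two points of $P_f$ on each side. Curves are
unoriented, and homotopies take place in $\PP\setminus P_f$ unless we
say otherwise. For non-peripheral $\gamma$ and $\delta$ put
$$
M(\gamma,\delta)=\sum_{\delta'}\frac{1}{\deg(f:\delta'\to\delta)},
$$
where $\delta'$ runs over the components of $f^{-1}(\delta)$
homotopic to $\gamma$. This number depends only on the two homotopy
classes. A \emph{multi-curve} $\Gamma$ is a finite nonempty set of
disjoint, pairwise non-homotopic, non-peripheral curves. It is
\emph{stable} if each non-peripheral component of the preimage of a
member is homotopic to a member. A \emph{Thurston obstruction} is a
stable multi-curve whose matrix
$M_\Gamma=(M(\gamma,\delta))_{\gamma,\delta\in\Gamma}$ has spectral
radius at least $1$.

We write $\phi\simeq\psi$ rel $X$ if the homeomorphisms $\phi$ and
$\psi$ of $\PP$ are joined by an isotopy which is constant on $X$.

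\begin{definition}
A sub-hyperbolic semi-rational map $f$ is \emph{CLH-equivalent} to a
branched covering $g$ if $\phi f=g\psi$ for two homeomorphisms
$\phi\simeq\psi$ rel $P_f$ which are equal and holomorphic near
$P_f'$.
\end{definition}

In this situation $P_g=\phi(P_f)$, the map $g$ is again
sub-hyperbolic semi-rational, and $\phi$ carries obstructions of $f$
to obstructions of $g$. Inverting and composing the pairs
$(\phi,\psi)$ shows that this is an equivalence relation.

\begin{M}
A sub-hyperbolic semi-rational branched covering is CLH-equivalent to
a rational map if and only if it has no Thurston obstruction. Any two
such rational maps are M\"obius conjugate.
\end{M}

The proof rests on the following observation. A small Beltrami
coefficient supported away from the attracting cycles can be
compensated in rings around these cycles, so that the resulting
quasiconformal map is isotopic to the identity rel $P_f$. The
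compensation is explicit: it takes one cut-off function and one
Lagrange polynomial. Pulling back by $f$ empties the rings, so they
can be used again. As long as the geometry stays bounded, finitely
many repetitions move all the dilatation into the rings, which an
orbit visits at most once. The map can then be straightened, and we
never need to prove that the pull-back iteration converges. The same
observation gives uniqueness and necessity in a paragraph each.
Besides classical function theory and surface topology, we use only
the basic theory of quasiconformal maps \cite{A,AB} and the collar
theorem.

\begin{remark}
Several ideas come from earlier work. The pull-back iteration, and
the use of a gap in the lengths of short curves to find a stable
multi-curve, are Thurston's \cite{DH}. The rings, the marking of two
points near each point of $P_f'$, and the passage through bounded
geometry are taken from \cite{ZJ}. Our \S5 is a shortened form of
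the corresponding arguments in these two papers, and it does not
quote their estimates. The final straightening is Shishikura's
surgery principle \cite{Sh}, which is also the last step in
\cite{CT}. Lowering a dilatation by composing with a trivial
deformation is an old device in the theory of extremal maps
\cite{Ga}. Relatives of our Lemma~\ref{comp} are Krushkal's local
existence theorems \cite{Kr} and the stability of conformal
embeddings that omit an open set \cite[Theorem 2]{KPT}. For finite
$P_f$, Belk, Margalit, and Winarski \cite{BMW} also avoid the
derivative of the pull-back operator, by appealing to Teichm\"uller's
theorems. What we add is the explicit uniform Lemma~\ref{comp} and
its use in all three parts of the theorem.
\end{remark}

We prove the Compensation Lemma in \S2 and set up the pull-back
sequence in \S3. In \S4 we construct the rational map, assuming
bounded geometry. In \S5 we verify this assumption for unobstructed
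maps. Necessity and uniqueness are treated in \S6.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Compensation Lemma}

For a quasiconformal or quasiregular map $u$, let $\mu_u$ be its
Beltrami coefficient and let $k(u)=\|\mu_u\|_\infty$. Identities
between Beltrami coefficients are understood almost everywhere.

\begin{definition}\label{bg}
Let $b>0$. A pair $(L,Q)$ of nonempty compact subsets of $\PP$ has
\emph{$b$-bounded geometry} if $L\subset\{|z|\le1/b\}$ and the points
of $Q$ at distance less than $b$ from $L$ are at least $b$ apart from
one another. Distances here are Euclidean.
\end{definition}

\begin{lemma}[Compensation Lemma]\label{comp}
For each $b>0$ there is an $s=s(b)\in(0,1/2]$ with the following
property. Let $(L,Q)$ have $b$-bounded geometry, and let $\mu$ be a
Beltrami coefficient which vanishes off $L$, with
$\|\mu\|_\infty\le s$. Then there is a quasiconformal map
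$T\simeq\mathrm{id}$ rel $Q$ such that
$$
\mu_T=\mu\ \text{ on }L\qquad\text{and}\qquad
k(T)\le\frac{\|\mu\|_\infty}{2s}.
$$
\end{lemma}

\begin{proof}
We may suppose that $\epsilon=\|\mu\|_\infty>0$. The constants in
$O(\cdot)$, and the meaning of ``small'', depend only on $b$. Let
$L^r$ denote the open $r$-neighborhood of $L$.

For $|\lambda|<1$, let $h_\lambda$ be the quasiconformal map with
coefficient $\lambda\mu/\epsilon$ such that $h_\lambda(z)=z+O(1/z)$
at infinity. It is univalent on $|z|>1/b$, so by Koebe's theorem it
maps $\{|z|\le1/b\}$ into $\{|w|\le2/b\}$. Thus
$|h_\lambda(z)-z|\le3/b$ for $|z|\le1/b$, and by the maximum
principle for all $z\in\CC$. Since $h_\lambda(z)$ is holomorphic in
$\lambda$ \cite{AB} and $h_0=\mathrm{id}$, the Schwarz lemma gives,
for $h=h_\epsilon$,
$$
|h(z)-z|\le3\epsilon/b\qquad(z\in\CC).
$$
Assume $3\epsilon/b<b/8$. The function $\alpha(w)=h^{-1}(w)-w$ is
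$O(\epsilon)$ on $\CC$ and holomorphic off $h(L)\subset L^{b/8}$. By
Cauchy's estimate, $\alpha'=O(\epsilon)$ off $L^{b/4}$.

The set $Z=Q\cap L^b$ has $O(1)$ points, and their images under $h$
have absolute value $O(1)$ and are at least $b/2$ apart. Let $p$ be
the Lagrange polynomial equal to $\alpha$ on $h(Z)$, with $p=0$ if
$Z$ is empty. By Lagrange's formula, $p$ and $p'$ are $O(\epsilon)$
on $L^b$. Take a smooth function $\eta:\CC\to[0,1]$ with gradient
$O(1)$, equal to $1$ on $L^{b/4}$ and to $0$ off $L^{b/2}$. Define
$$
S(w)=w+\eta(w)p(w)+(1-\eta(w))\alpha(w),\qquad T=S\circ h.
$$
The map $S-\mathrm{id}$ is smooth, with derivative $O(\epsilon)$ on
all of $\CC$. So for small $\epsilon$ the map $S$ is an
orientation-preserving bi-Lipschitz homeomorphism of $\CC$ with
$k(S)=O(\epsilon)$. Hence $k(T)=O(\epsilon)$, which is the required
bound if $s$ is small. As $S$ is holomorphic near $h(L)$, we have
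$\mu_T=\mu$ on $L$.

Finally,
$$
T(z)=z+\eta(h(z))\,\big(p(h(z))+h(z)-z\big).
$$
The last factor vanishes for $z\in Z$, and $\eta(h(z))=0$ for
$z\notin L^b$. So $T$ fixes $Q$ pointwise. Repeating the construction
for $t\mu$, $0\le t\le1$, with the same $\eta$, we get homeomorphisms
which fix $Q$ pointwise and depend continuously on $t$. They join the
identity to $T$.
\end{proof}

With this $s$, put
$$
\rho(x)=\frac{(1-s)x}{1-sx^2},\qquad 0\le x<1.
$$
The function $\rho$ is continuous and increasing, and
$x/2\le\rho(x)<x$ for $0<x<1$. In particular its iterates $\rho^n(x)$
tend to $0$.

\begin{corollary}\label{lower}
Let $(L,Q)$ have $b$-bounded geometry, and let $u:\PP\to\PP$ be
quasiconformal, and conformal off $L$. Then there is a quasiconformal
map $v\simeq u$ rel $Q$ with $k(v)\le\rho(k(u))$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{comp} to $\mu=s\mu_u$ and put $v=uT^{-1}$. By the
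chain rule,
$$
|\mu_v\circ T|=\Big|\frac{\mu_u-\mu_T}{1-\overline{\mu_T}\,\mu_u}\Big|.
$$
On $L$ this equals $\rho(|\mu_u|)$. Off $L$ it equals $|\mu_T|$,
which is at most $k(u)/2\le\rho(k(u))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The pull-back sequence}

From now on $f$ is sub-hyperbolic semi-rational, and we abbreviate
$P=P_f$ and $P'=P_f'$.

\begin{lemma}\label{disks}
There are arbitrarily small neighborhoods $D$ and $U$ of $P'$, each a
disjoint union of open round disks, one about each point of $P'$,
such that $f$ is holomorphic on $U$ and
$$
\overline D\subset U,\qquad f(U)\subset D,\qquad P\cap U\subset D.
$$
\end{lemma}

\begin{proof}
We use the spherical metric. The product of the norms $\|f'(a)\|$
along each cycle in $P'$ is less than $1$. So there are $\theta<1$
and numbers $r_a>0$ with $\|f'(a)\|r_a<\theta r_{f(a)}$ for all
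$a\in P'$. Let $D(t)$ be the union of the disks with center $a$ and
radius $tr_a$. Then $f(D(t))\subset D(\theta t)$ for all small $t$.
As $P$ is countable, we can choose a small $t$ with
$P\cap\partial D(t)=\emptyset$. Take $D=D(t)$ and $U=D(t')$, with
$t'$ slightly larger than $t$.
\end{proof}

The components of $U\setminus\overline D$ are the rings mentioned in
the introduction. Put
$$
Z=P\setminus D,\qquad Q=Z\cup\overline D,\qquad L=\PP\setminus U.
$$
Then $Z$ is a finite subset of $L$, and
\begin{equation}\label{trap}
P\subset Q,\qquad f(Q\cup U)\subset Q.
\end{equation}
We always take $U$ so small that $\#Z\ge3$. After a M\"obius
conjugation, $0,1\in Z$ and $\infty\in P'$. The pair $(L,Q)$ then has
$b$-bounded geometry for some $b$.

We need two standard facts from surface topology.

\emph{Smoothing.} A homeomorphism of $\PP$ which is conformal on $U$
is isotopic rel $Q$ to a quasiconformal one. This is the smoothing of
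homeomorphisms of a compact surface with finitely many marked points;
see \cite[\S1.4]{FM} and \cite[\S2]{CT}.

\emph{Lifting.} Let $\phi f=g\psi$, where $\phi,\psi$ are
homeomorphisms, and let $\hat\phi\simeq\phi$ rel a set $X\supset P$.
Then $\hat\phi f=g\hat\psi$ for some $\hat\psi\simeq\psi$ rel
$f^{-1}(X)$. This is the covering homotopy property.

Let $\phi_0=\mathrm{id}$. Given $\phi_n$, pull back the complex
structure of $\PP$ by $\phi_nf$ and uniformize. This gives a
homeomorphism $\phi_{n+1}$ fixing $0,1,\infty$ and a rational map
$g_n$ of degree $d$ such that
\begin{equation}\label{diagram}
\phi_n f=g_n\phi_{n+1}.
\end{equation}
Since $f$ maps $U$ holomorphically into itself, induction shows that
every $\phi_n$ is conformal on $U$. Put $L_n=\phi_n(L)$ and
$Q_n=\phi_n(Q)$.

\begin{definition}
An \emph{$n$-link} is a quasiconformal map $u:\PP\to\PP$ such that
$u\phi_n\simeq\phi_{n+1}$ rel $Q$.
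\end{definition}

\begin{lemma}\label{link}
There is a $0$-link. For every $n$-link $u$ there is an $(n+1)$-link
$\tilde u$ with $k(\tilde u)=k(u)$ and
$\tilde u\phi_{n+1}=\phi_{n+2}$ on $U$. In particular $\tilde u$ is
conformal off $L_{n+1}$.
\end{lemma}

\begin{proof}
Smoothing $\phi_1$ gives a $0$-link. If $u$ is an $n$-link, lifting
gives a map $\hat\psi\simeq\phi_{n+2}$ rel $f^{-1}(Q)\supset Q\cup U$
with $u\phi_nf=g_{n+1}\hat\psi$. Put
$\tilde u=\hat\psi\phi_{n+1}^{-1}$. Then $g_{n+1}\tilde u=ug_n$ by
(\ref{diagram}), so $\tilde u$ is quasiconformal and
$k(\tilde u)=k(u)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{From bounded geometry to a rational map}

\begin{proposition}\label{exist}
If there is a $b>0$ such that all the pairs $(L_n,Q_n)$ have
$b$-bounded geometry, then $f$ is CLH-equivalent to a rational map.
\end{proposition}

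\begin{proof}
Let $s=s(b)$. Start from a $0$-link $u_0$ and apply Lemma~\ref{link}
and Corollary~\ref{lower} in turn. This produces $n$-links $u_n$ with
$k(u_n)\le\rho^n(k(u_0))\to0$. After one more application of
Lemma~\ref{link} we have, for some $n$, an $n$-link $u$ with
$$
k(u)\le s\qquad\text{and}\qquad u\phi_n=\phi_{n+1}\ \text{ on }U.
$$
Now apply Lemma~\ref{comp} to the pair $(L_n,Q_n)$ and the whole
coefficient $\mu=\mu_u$. The map $v=uT^{-1}$ is an $n$-link, and
$\mu_v=0$ on $T(L_n)$, that is, off $W=T(\phi_n(U))$.

Consider the quasiregular map $F=g_nv$ and the set
$\Delta=\phi_n(D)$. Since $T$ is the identity on $\Delta$, we have
$\Delta\subset W$, and $F$ is holomorphic on $\Delta$. So $\mu_F=0$
off $W\setminus\Delta$. Moreover
$$
F(W)=g_n\phi_{n+1}(U)=\phi_nf(U)\subset\Delta.
$$
Thus a forward orbit of $F$ meets $W\setminus\Delta$ at most once.
For almost every $z$, the sequence $\mu_{F^j}(z)$, $j\ge1$, is
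therefore eventually constant and bounded in absolute value by
$k(F)<1$. Its limit $\nu$ is an $F$-invariant Beltrami coefficient
which vanishes on $\Delta$. Let $\chi$ be a quasiconformal map with
$\mu_\chi=\nu$. Then $R=\chi F\chi^{-1}$ is rational.

Put $\phi=\chi\phi_n$ and $\psi=\chi v^{-1}\phi_{n+1}$. Then
$R\psi=\chi g_n\phi_{n+1}=\phi f$. Since $v$ is an $n$-link,
$\phi\simeq\psi$ rel $Q$. In particular $\phi=\psi$ on $D$, and
$\phi$ is conformal there.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Unobstructed maps have bounded geometry}

Let $\mathcal C$ be the set of homotopy classes of non-peripheral
curves which have a representative in $\PP\setminus Q$. We always use
such representatives. By (\ref{trap}), their preimages avoid $Q$ too.
For $\gamma\in\mathcal C$ put
$$
m_n(\gamma)=\sup_A\,\md\phi_n(A),
$$
where $A$ runs over the open annuli in $\PP\setminus Q$ whose core
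curves are in the class $\gamma$. The modulus of $\{1<|z|<r\}$ is
$\frac1{2\pi}\log r$, so the core curve of an annulus of modulus $m$
has hyperbolic length $\pi/m$.

By Lemma~\ref{link} there is a $K$ such that a $K$-quasiconformal
$n$-link exists for every $n$. Hence
\begin{equation}\label{lip}
m_n(\gamma)/K\le m_{n+1}(\gamma)\le Km_n(\gamma).
\end{equation}
If $\gamma'$ is a non-peripheral component of $f^{-1}(\gamma)$, then
pulling back annuli by $g_n$ gives
\begin{equation}\label{pre}
m_{n+1}(\gamma')\ge m_n(\gamma)/d.
\end{equation}

To bound $m_n$ from above we replace $Q$ by a finite set. Choose a
finite set $E_0\subset P$ which contains $Z\cup P'$ and at least two
points of each component of $D$. It has two properties.
\begin{itemize}
\item[(a)] A curve in $\mathcal C$ has at least two points of $E_0$
on each side. Indeed, each side contains a component of $D$ or two
points of $Z$.
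\item[(b)] Curves in $\PP\setminus Q$ which are homotopic in
$\PP\setminus E_0$ are homotopic in $\PP\setminus Q$. Indeed, the
inclusion of $\PP\setminus Q$ in $\PP\setminus(Z\cup P')$ is a
homotopy equivalence.
\end{itemize}
Put
$$
E=E_0\cup f(E_0)\cup f(\Omega_f)\subset P,\qquad N=\#E,\qquad
X_n=\PP\setminus\phi_n(E),
$$
and give $X_n$ its hyperbolic metric. We use the following classical
result; see \cite[Chapter 4]{Bu} and \cite[\S6]{DH}.

\begin{Collar}
There is a universal $\ell_0>0$ such that, on a hyperbolic sphere
with $N$ punctures, the primitive closed geodesics shorter than
$\ell_0$ are simple, disjoint, and at most $N-3$ in number. If a
simple closed geodesic has length $\ell$ and $e^{-w}=\tanh(\ell/4)$,
then its $w$-neighborhood is an annulus, isometric to
$({\mathbb R}/{\mathbb Z})\times(-w,w)$ with the metric
$\ell^2\cosh^2y\,dx^2+dy^2$.
\end{Collar}

\begin{lemma}\label{short}
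There is a constant $c\ge\pi/\ell_0$, independent of $n$, such that
every primitive closed geodesic $\xi\subset X_n$ of length
$\ell<\pi/c$ avoids $Q_n$, and the class $\delta\in\mathcal C$ of
$\phi_n^{-1}(\xi)$ satisfies $m_n(\delta)\ge\pi/\ell-c$.
\end{lemma}

\begin{proof}
Give each component of $U\setminus E$ its hyperbolic metric. There is
an $r>0$ such that every $z\in\overline D\setminus E$ lies on a loop
in $U\setminus E$ of length less than $r$ which is freely homotopic
there to a small circle about a point of $E$. Indeed, near $E$ we can
use horocycles, and the rest of $\overline D$ is within bounded
distance of these. Let $c=\max\{e^r,\pi/\ell_0\}$. Then $\xi$ is
simple, and the width $w$ of its collar exceeds $r$, because
$e^{r-w}\le e^r\ell/4<1$.

By the Schwarz lemma, $\phi_n$ takes the loop through $z$ to a loop
of length less than $r$ in $X_n$. This loop goes around a puncture,
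so it cannot lie in the collar of $\xi$. Hence $\phi_n(z)$ is at
distance at least $w-r$ from $\xi$. The open $(w-r)$-neighborhood of
$\xi$ is therefore an annulus which avoids $Q_n$. Its modulus is
$$
\frac1\ell\int_{|y|<w-r}\frac{dy}{\cosh y}\ \ge\
\frac{\pi-4e^{r-w}}{\ell}\ \ge\ \frac\pi\ell-c.
$$
Finally, $\phi_n^{-1}(\xi)$ is non-peripheral, since $\xi$ has at
least two punctures on each side and $E\subset P$.
\end{proof}

Conversely, let $\gamma\in\mathcal C$. By (a) and the Schwarz lemma,
$\phi_n(\gamma)$ is homotopic in $X_n$ to a simple closed geodesic of
length at most $\pi/m_n(\gamma)$. In particular $m_n(\gamma)$ is
finite. Together with Lemma~\ref{short}, (b), and the Collar Theorem,
this gives:

\begin{corollary}\label{few}
For each $n$, fewer than $N$ classes $\gamma\in\mathcal C$ have
$m_n(\gamma)>c$, and they have disjoint representatives. Hence
$x_n=\sup_{\gamma\in\mathcal C}m_n(\gamma)$ is finite.
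\end{corollary}

\begin{lemma}\label{step}
Let $\Gamma\subset\mathcal C$ be finite and $B>0$. Suppose that
$m_n(\delta)\le B$ for all $\delta\in\mathcal C\setminus\Gamma$. Then
for every $\gamma\in\mathcal C$,
$$
m_{n+1}(\gamma)\le\sum_{\delta\in\Gamma}M(\gamma,\delta)\,m_n(\delta)
+(dN+1)(B+c).
$$
\end{lemma}

\begin{proof}
The surface $Y=g_n^{-1}(X_n)$ has at most $dN$ punctures, and they
include $\phi_{n+1}(E_0)$. The map $g_n:Y\to X_n$ is a covering, and
so a local isometry.

Let $A\subset\PP\setminus Q_{n+1}$ be an annulus in the class
$\phi_{n+1}(\gamma)$. Identify it conformally with a round annulus,
and cut it along the concentric circles through the punctures of $Y$.
We get at most $dN+1$ annuli $A_i\subset Y$ whose moduli add up to
$\md A$. By (a), the core of $A_i$ is homotopic in $Y$ to a simple
closed geodesic $\xi_i$, of length at most $\pi/\md A_i$. The $\xi_i$
are distinct, because they divide the punctures in different ways.

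Consider an index $i$ with $\md A_i>B+c$. The map $g_n$ wraps $\xi_i$
some number $d_i$ of times around a primitive closed geodesic of
$X_n$, whose length is at most $\pi/(d_i\md A_i)<\pi/c$. By
Lemma~\ref{short} this geodesic is $\phi_n(\delta_i)$, where
$\delta_i$ is a non-peripheral simple closed curve avoiding $Q$ and
$$
m_n(\delta_i)\ge d_i\md A_i-c>B.
$$
So the class of $\delta_i$ lies in $\Gamma$, and
$\md A_i\le m_n(\delta_i)/d_i+c$. The curve $\phi_{n+1}^{-1}(\xi_i)$
is a component of $f^{-1}(\delta_i)$ of degree $d_i$. It avoids $Q$,
so by (b) it is in the class $\gamma$.

Homotopic curves $\delta_i$ coincide, by the uniqueness of geodesics,
while the $\xi_i$ are distinct. Hence the sum of $1/d_i$, over the
indices for which $\delta_i$ is in a given class $\delta$, is at most
$M(\gamma,\delta)$. Adding up all the moduli, including those which
are at most $B+c$, we obtain the stated bound for $\md A$.
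\end{proof}

\begin{lemma}\label{bounded}
If $f$ has no Thurston obstruction, the sequence $x_n$ is bounded.
\end{lemma}

\begin{proof}
We use the maximum norm on vectors and the associated norm on
matrices. Each $M(\gamma,\delta)$ is a sum of at most $d$ numbers
from $\{1,\frac12,\dots,\frac1d\}$. So the stable multi-curves
$\Gamma$ with fewer than $N$ members give only finitely many
matrices, all with $\|M_\Gamma\|\le dN$. Their spectral radii are
less than $1$, so there is one $q\ge1$ with $\|M_\Gamma^q\|\le1/2$
for all of them. Put
$$
B=K^q(dK)^Nc,\qquad C=(dN+1)(B+c).
$$

Fix $n$. By Corollary~\ref{few}, one of the $N$ intervals $(t,dKt]$
with $t=(dK)^jc$, $0\le j<N$, contains no value of $m_n$. For this
$t$ let $\Gamma=\{\gamma\in\mathcal C:m_n(\gamma)>t\}$. By
(\ref{lip}),
\begin{equation}\label{rest}
m_{n+j}(\delta)\le B\qquad\text{for }\delta\notin\Gamma,\ 0\le j\le q.
\end{equation}
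Suppose that $\Gamma$ is nonempty. It is then a multi-curve, by
Corollary~\ref{few}. If $\gamma\in\Gamma$ and $\gamma'$ is a
non-peripheral component of $f^{-1}(\gamma)$, then (\ref{lip}),
(\ref{pre}), and the choice of $t$ give
$m_n(\gamma')\ge m_n(\gamma)/(dK)>t$. So $\Gamma$ is stable. By
(\ref{rest}) and Lemma~\ref{step}, the vectors
$y_j=(m_{n+j}(\gamma))_{\gamma\in\Gamma}$ satisfy
$y_{j+1}\le M_\Gamma y_j+(C,\dots,C)$ in each coordinate, for
$0\le j<q$. Therefore $\|y_q\|\le\frac12\|y_0\|+q(dN)^qC$.

Whether $\Gamma$ is empty or not, we conclude with (\ref{rest}) that
$$
x_{n+q}\le\tfrac12x_n+q(dN)^qC.
$$
The constants do not depend on $n$, so $x_n$ is bounded.
\end{proof}

\begin{proposition}\label{geometry}
If $f$ has no Thurston obstruction, there is a $b>0$ such that all
the pairs $(L_n,Q_n)$ have $b$-bounded geometry.
\end{proposition}

\begin{proof}
By Lemmas~\ref{short} and \ref{bounded}, the lengths of the closed
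geodesics of all the $X_n$ have a positive lower bound. It follows
that the points of $\phi_n(E)$ stay a definite spherical distance
apart. Otherwise, along a subsequence, they would all converge and
two of them would have the same limit. At least two of
$0,1,\infty\in\phi_n(E)$ differ from this limit, so round annuli
about it would give arbitrarily short closed geodesics.

The holomorphic maps $\phi_n|_U$ omit $\phi_n(Z)$, which consists of
at least three uniformly separated points. By Montel's theorem they
form a normal family. No limit is constant on a component of $U$,
since each component contains two points of $E$. If a subsequence
converges to $\phi$, then by Hurwitz's theorem a fixed neighborhood
of $\phi(\overline D)$ is eventually contained in $\phi_n(U)$. Hence
the spherical distance between $\phi_n(\overline D)$ and $L_n$ has a
positive lower bound.

As $\infty\in\phi_n(D)$, the sets $L_n$ are uniformly bounded in
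$\CC$. For small $b$, the only points of $Q_n$ within distance $b$ of
$L_n$ are those of $\phi_n(Z)$, and they are at least $b$ apart.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Necessity and uniqueness}

For the two remaining assertions we may replace $f$ by a rational map
CLH-equivalent to it. We apply \S2 to the single pair $(L,Q)$ of \S3,
with its constant $s$ and its function $\rho$.

\begin{proposition}\label{necessary}
If $f$ is rational, it has no Thurston obstruction.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is one, and choose $U$ disjoint from its
curves. By the Perron--Frobenius theorem there is a nonzero vector
$y\ge0$ with $M_\Gamma y\ge y$. By a \emph{system of size $t$} we
mean a finite family of disjoint annuli in $\PP\setminus Q$, each
homotopic to a member of $\Gamma$, such that for every
$\gamma\in\Gamma$ those homotopic to $\gamma$ have total modulus at
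least $ty_\gamma$. Thin neighborhoods of the curves form a system of
positive size. The sizes of systems are bounded. Indeed, the annuli
homotopic to $\gamma$ all separate two fixed pairs of points of $P$.
By Gr\"otzsch's inequality their total modulus is at most that of a
single annulus separating these pairs, and this is bounded
\cite[Chapter III]{A}.

Take a system of size $t>0$. The components of its preimage which are
homotopic to members of $\Gamma$ form another system of size $t$,
because $M_\Gamma y\ge y$. By (\ref{trap}) the new system lies in
$L$. On each of its annuli let $\mu$ be the Beltrami coefficient of
the radial stretch which multiplies the modulus by
$\kappa=(1+s)/(1-s)$, and let $\mu=0$ elsewhere. Then
$\|\mu\|_\infty=s$. The map $T$ of Lemma~\ref{comp} carries the new
system to one of size $\kappa t$. Repeating this gives unbounded
sizes, a contradiction.
\end{proof}

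\begin{proposition}\label{unique}
If $f$ is rational and CLH-equivalent to a rational map $g$, then $f$
and $g$ are M\"obius conjugate.
\end{proposition}

\begin{proof}
Let $\phi f=g\psi$ be the equivalence, and choose $U$ so small that
$\phi$ is conformal on it. Let $\mathcal H$ be the set of
quasiconformal maps $u\simeq\phi$ rel $P$ which are conformal on $D$.
By smoothing, $\mathcal H$ is nonempty.

For $u\in\mathcal H$, lifting gives a map
$\tilde u\simeq\psi\simeq\phi$ rel $P$ with $g\tilde u=uf$. It is
quasiconformal with $k(\tilde u)=k(u)$, and conformal on
$f^{-1}(D)\supset U$. Corollary~\ref{lower}, applied to $\tilde u$,
gives a map $v\in\mathcal H$ with $k(v)\le\rho(k(u))$. So
$\mathcal H$ contains maps $u_j$ with $k(u_j)\to0$. They all agree
with $\phi$ on $P$, so a subsequence converges to a M\"obius map $h$
with $h=\phi=\psi$ on $P$. The rational maps $hf$ and $gh$ agree on
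the infinite set $P$, and are therefore equal.
\end{proof}

Propositions~\ref{exist} and \ref{geometry} give the ``if'' part of
the Main Theorem, Proposition~\ref{necessary} gives the ``only if''
part, and Proposition~\ref{unique} gives the uniqueness.

\end{document}
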